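\documentclass{amsart}
\usepackage[a4paper,scale=.75]{geometry}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title[A short proof of the Lamperti representation]{A short proof of the Lamperti representation of continuous-state branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove both directions of Lamperti's correspondence between continuous-state branching processes and spectrally positive L\'evy processes, killing and explosion included, from one family of exponential martingales. The L\'evy process is obtained by placing independent copies of the time-changed process end to end, and the branching property by adding independent copies. The proof needs no stochastic calculus, no discrete approximation and no prior knowledge of the form of the branching mechanism.
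\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lamperti's representation theorem}
In 1967, Lamperti \cite{Lam} stated without proof that a continuous-state branching process, run at a speed inversely proportional to its size, becomes a L\'evy process with no negative jumps. Silverstein \cite{Sil} matched the laws of the two classes analytically. Helland \cite{Hel} proved the statement about paths when there is no jump to infinity, and Caballero, Lambert and Uribe Bravo \cite{CLU} gave two proofs of the general case. The purpose of this note is to give a simpler proof of the theorem in the generality of \cite{CLU}.

Let $E=[0,\infty]$, with its compact topology. We agree that $z+\infty=\infty$, and that $e^{-\lambda z}$ and $ze^{-\lambda z}$ vanish at $z=\infty$ for $\lambda>0$. Thus $ze^{-\lambda z}\le 1/\lambda$ on $E$.

\begin{definition}
A \textbf{continuous-state branching process} (CSBP) is a c\`adl\`ag Markov process $(Z,(\PP_x)_{x\in E})$ on $E$ whose transition probabilities have the \textbf{branching property}
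\[
P_t(x,\cdot)*P_t(y,\cdot)=P_t(x+y,\cdot),\qquad t\ge0,\quad x,y\in E.
\]
\end{definition}

A \emph{L\'evy process} $\xi$ is a real c\`adl\`ag process started at $0$, with stationary independent increments, which is sent to $+\infty$ at an independent exponential time of rate $q\ge0$ (never, if $q=0$). It is \emph{spectrally positive} if it has no negative jumps. We write $\xi^x$ for the process $x+\xi$ stopped on first entering $(-\infty,0]$. When $\xi$ is spectrally positive, $\xi^x$ is therefore $x+\xi$ stopped on hitting $0$.

Let $D$ be the set of c\`adl\`ag paths $f:[0,\infty)\to E$ that have a limit $f(\infty)\in E$ and are \emph{absorbed}: if $f(t)$ or $f(t-)$ equals $b\in\{0,\infty\}$, then $f=b$ on $[t,\infty)$. Note that $D$ is closed under addition. For $f\in D$, let $\zeta(f)$ be the hitting time of $\{0,\infty\}$, and put
\[
\theta_t=\int_0^{t\wedge\zeta(f)}f(s)\,ds,\qquad
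\kappa_t=\zeta(f)\wedge\inf\{s:\theta_s>t\},\qquad
L(f)=f\circ\kappa .
\]
The map $L$ is the \emph{Lamperti transformation}. (Stopping the clocks at $\zeta(f)$ does not affect $L(f)$, since $f$ is constant afterwards.) Both $f$ and $1/f$ are locally bounded on $[0,\zeta(f))$, so $\theta$ is a homeomorphism from $[0,\zeta(f)]$ onto $[0,\theta_\infty]$ with inverse $\kappa$. Hence $g=L(f)$ belongs to $D$, with $\zeta(g)=\theta_\infty$ and $g(\infty)=f(\infty)$, and a change of variable gives
\begin{equation}\label{inverse}
\kappa_t=\int_0^{t\wedge\zeta(g)}\frac{ds}{g(s)},\qquad
\theta_t=\zeta(g)\wedge\inf\{s:\kappa_s>t\},\qquad
f=g\circ\theta .
\end{equation}
This says that $f\mapsto 1/L(f)$ is an involution of $D$. So $L$ is a bijection of $D$, measurable in both directions.

\begin{theorem}[Lamperti]\label{main}
The transformation $L$ is a bijection between CSBPs and spectrally positive L\'evy processes stopped at zero. More precisely, both kinds of process have their paths in $D$ almost surely, and:
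\begin{enumerate}
\item[(a)] for every CSBP $Z$ there is a spectrally positive L\'evy process $\xi$ such that, for each $x\in E$, the process $L(Z)$ under $\PP_x$ has the law of $\xi^x$;
\item[(b)] for every spectrally positive L\'evy process $\xi$, the laws of $L^{-1}(\xi^x)$, $x\in E$, are those of a CSBP.
\end{enumerate}
\end{theorem}

Earlier proofs follow three strategies. The first approximates both processes by discrete ones and studies the continuity of the time change on path space; see \cite{Hel} and the second proof in \cite{CLU}. The second derives a stochastic equation from the L\'evy--It\^o decomposition and relies on a pathwise uniqueness theorem; see the first proof of (b) in \cite{CLU}, and \cite[Section 4.3]{Li}. The third is based on time changes of martingale problems \cite[Chapter 6]{EK}. It is used for (a) in \cite{CLU}, and together with stochastic integration by parts it gives (b), even with immigration \cite{CPU}.

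The proofs of (a) that we know all rest on a separate theorem, namely that the branching mechanism is the Laplace exponent of a spectrally positive L\'evy process. This is proved with completely monotone functions in \cite{Sil}, and with limit theorems for infinitely divisible laws in \cite{CLU}. The authors of \cite{CLU} report that they can avoid it, but leave that argument out because of its length.

Our proof belongs to the third family, and obtains this theorem as a by-product. It does not use the differential equation for the Laplace transform of a CSBP, nor the fluctuation theory of L\'evy processes. Subordinators, killing and explosion are covered by the same argument as the other cases.

\subsection{Outline of the proof}
Let $\Psi:(0,\infty)\to\R$ be an arbitrary function. For c\`adl\`ag processes $Z$ and $Y$ with values in $E$, set
\[
M^\lambda_t=e^{-\lambda Z_t}-\Psi(\lambda)\int_0^tZ_se^{-\lambda Z_s}\,ds,
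\qquad
N^\lambda_t=e^{-\lambda Y_t}-\Psi(\lambda)\int_0^t\one_{\{Y_s>0\}}e^{-\lambda Y_s}\,ds .
\]
We say that $Z$ \emph{solves} $\mathcal M(\Psi)$ if $M^\lambda$ is a martingale in the filtration of $Z$ for every $\lambda>0$. Likewise, $Y$ \emph{solves} $\mathcal N(\Psi)$ if every $N^\lambda$ is a martingale in the filtration of $Y$. Since $M^\lambda$ and $N^\lambda$ are right-continuous and bounded on bounded time intervals, we may pass freely to the usual augmentations of these filtrations.

Every CSBP solves some $\mathcal M(\Psi)$, and $L$ turns $\mathcal M(\Psi)$ into $\mathcal N(\Psi)$. The main step is to take a solution of $\mathcal N(\Psi)$ and to continue it with a fresh copy each time it dies out. The result is a L\'evy process with exponent $\Psi$. This one construction gives the existence of the L\'evy process, the absence of negative jumps, and uniqueness for both problems. Part (a) follows. So does (b), because the sum of two independent solutions of $\mathcal M(\Psi)$ is again a solution.

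Several ingredients are borrowed. The martingales $M^\lambda$ and their transfer by optional stopping are those of \cite{CLU} and \cite[Chapter 6]{EK}. The averaging in Proposition \ref{mart} is a form of the classical device for differentiating a flow \cite{MZ}, which is applied to affine processes in \cite{KST}. Continuing a process with independent copies is the piecing out of \cite{INW}, and recalls the enlargement in the Dambis--Dubins--Schwarz theorem. Deducing the branching property from uniqueness in a martingale problem is a known principle; see \cite{GRG}. What we have not seen elsewhere is the use of piecing out to replace both Silverstein's theorem and the uniqueness arguments.

\subsection{Preliminary results}
We take the following textbook facts for granted.
\begin{itemize}
\item The optional stopping and convergence theorems, and the fact that a nonnegative c\`adl\`ag supermartingale stays at $0$ from the first time that it or its left limit vanishes \cite[Chapter II]{RY}.
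\item A convolution semigroup of probability measures on $\R$ that tends weakly to $\delta_0$ at time $0$ is the semigroup of a L\'evy process. L\'evy processes are strong Markov. A spectrally positive one satisfies $\E e^{-\lambda\xi_t}=e^{t\Psi(\lambda)}$ for a finite function $\Psi$ on $(0,\infty)$, its \emph{Laplace exponent} \cite[Chapters I and VII]{Ber}.
\item A law on $(-\infty,\infty]$ whose Laplace transform is finite on $(0,\infty)$ is determined by that transform.
\end{itemize}

\begin{proposition}\label{mart}
\begin{enumerate}
\item[(i)] For every CSBP $Z$ there is a function $\Psi$ such that $Z$ solves $\mathcal M(\Psi)$ under each $\PP_x$.
\item[(ii)] If $\xi$ is a spectrally positive L\'evy process with Laplace exponent $\Psi$, then each $\xi^x$ solves $\mathcal N(\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first recall why there are numbers $u_t(\lambda)\in(0,\infty)$ such that
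\begin{equation}\label{u}
\E_xe^{-\lambda Z_t}=e^{-xu_t(\lambda)},\qquad x\in E,\quad t\ge0,\quad \lambda>0 .
\end{equation}
As a function of $x$, the left side is multiplicative with values in $[0,1]$, hence nonincreasing. For all small $t$ we have $\PP_1(0<Z_t<\infty)>0$ by right-continuity, so its value at $x=1$ lies in $(0,1)$ for every $\lambda$. This gives \eqref{u} for small $t$, and the Markov property extends it to all $t$. Right-continuity also gives $u_h(\lambda)\to\lambda$ as $h\downarrow0$.

Fix $\lambda$ and write $\lambda_h=u_h(\lambda)$. The function $m(s)=\E_xe^{-\lambda Z_s}$ is right-continuous, and $m(s+h)=\E_xe^{-\lambda_hZ_s}$ by \eqref{u} and the Markov property. Integrating $(m(s+h)-m(s))/h$ over $s\in[0,t]$, we get
\[
\frac1h\int_t^{t+h}m(s)\,ds-\frac1h\int_0^hm(s)\,ds
=\frac{\lambda-\lambda_h}{h}\;\E_x\int_0^t\!\int_0^1Z_s\,e^{-(\lambda+r(\lambda_h-\lambda))Z_s}\,dr\,ds .
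\]
As $h\downarrow0$, the left side tends to $m(t)-m(0)$. By bounded convergence, the expectation on the right tends to $\E_x\int_0^tZ_se^{-\lambda Z_s}\,ds$, which is positive for $x=t=1$. Therefore $(\lambda-\lambda_h)/h$ has a finite limit $\Psi(\lambda)$. This limit involves neither $x$ nor $t$, so $\E_x(M^\lambda_t-M^\lambda_0)=0$ for all $x$ and $t$. By the Markov property, $M^\lambda$ is a martingale.

(ii) The process $X=x+\xi$ satisfies $\E(e^{-\lambda X_t}\mid\F_s)=e^{-\lambda X_s+(t-s)\Psi(\lambda)}$ for $s\le t$. Hence $e^{-\lambda X_t}-\Psi(\lambda)\int_0^te^{-\lambda X_s}\,ds$ is a martingale. Stopping it when $X$ hits $0$ gives $N^\lambda$.
\end{proof}

The next statement is needed for Theorem \ref{main} to make sense. Its routine proof is given in Subsection \ref{sec:paths}.

\begin{proposition}\label{paths}
CSBPs, and spectrally positive L\'evy processes stopped at zero, have their paths in $D$ almost surely.
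\end{proposition}

\begin{proposition}\label{change}
A process $Z$ with paths in $D$ solves $\mathcal M(\Psi)$ if and only if $Y=L(Z)$ solves $\mathcal N(\Psi)$.
\end{proposition}

\begin{proof}
The substitution $r=\theta_s$ gives
\[
N^\lambda_t=M^\lambda_{\kappa_t}\qquad\text{and}\qquad M^\lambda_t=N^\lambda_{\theta_t},
\]
where a value at time $\infty$ is understood as a limit. Let $(\F_s)$ be the filtration of $Z$. Each $\kappa_t$ is a stopping time for it, and $|M^\lambda|\le1+|\Psi(\lambda)|t$ up to time $\kappa_t$. If $M^\lambda$ is a martingale, optional stopping shows that $N^\lambda$ is a martingale in the filtration $(\F_{\kappa_t})$, to which $Y$ is adapted.

The converse is symmetric. By \eqref{inverse}, each $\theta_t$ is a stopping time for $Y$, and $|N^\lambda|\le1+|\Psi(\lambda)|t/\lambda$ up to time $\theta_t$.
\end{proof}

\section{Proof by gluing and adding independent copies}

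Processes started at $0$ or $\infty$ are constant (for a CSBP, by \eqref{u}), so these starting points need no further attention.

\subsection{From a CSBP to a L\'evy process}

\begin{proposition}\label{glue}
Let $Y$ have paths in $D$, start at $x\in(0,\infty)$ and solve $\mathcal N(\Psi)$. Then there is a L\'evy process $\xi$ with $\E e^{-\lambda\xi_t}=e^{t\Psi(\lambda)}$ for all $\lambda>0$ and $t\geq 0$, and $Y$ has the law of $\xi^x$. In particular, $x$ and $\Psi$ determine the law of $Y$.
\end{proposition}

\begin{proof}
Let $Y^0,Y^1,\dots$ be independent copies of $Y$. Let $T_k\in(0,\infty]$ be the time at which $Y^k$ hits $0$, and put $S_0=0$ and $S_{k+1}=S_k+T_k$. Fix $\lambda>0$. Since $T_0>0$, we can choose $p>0$ with $\E e^{-pT_0}<e^{-\lambda x}$. As $\PP(S_k\le t)\le e^{pt}(\E e^{-pT_0})^k$, the variable
\[
W_t=\sum_{k\ge0}e^{\lambda kx}\one_{\{S_k\le t\}}
\]
is integrable for every $t$. In particular $S_k\to\infty$, and we may define
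\[
X_t=Y^k_{t-S_k}-kx\qquad\text{for }S_k\le t<S_{k+1}.
\]
Each copy is translated so that it starts where the previous one ended. The process $X$ is c\`adl\`ag in $(-\infty,\infty]$ and absorbed at $\infty$. Stopped on entering $(-\infty,0]$, it equals $Y^0$. It remains to show that $X-x$ is a L\'evy process with the stated transform.

Let $N^{\lambda,k}$ be the martingale attached to $Y^k$; it is constant after $T_k$. Adding up increments over the intervals $[S_k,S_{k+1}]$ gives
\begin{equation}\label{series}
e^{-\lambda X_t}-\Psi(\lambda)\int_0^te^{-\lambda X_r}\,dr
=e^{-\lambda x}+\sum_{k\ge0}e^{\lambda kx}\Bigl(N^{\lambda,k}_{(t-S_k)^+}-N^{\lambda,k}_0\Bigr).
\end{equation}
The absolute values of the terms of the series add up to at most $(1+|\Psi(\lambda)|t)W_t$, and $e^{-\lambda X_r}\le W_t$ for $r\le t$. So we can take expectations term by term.

Let $s\le t$ and $A\in\sigma(X_r:r\le s)$. Condition on all the copies other than $Y^k$. Then $S_k$ is a constant, and $A$ depends only on the path of $Y^k$ up to time $(s-S_k)^+$. Hence
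\[
\E\Bigl(N^{\lambda,k}_{(t-S_k)^+}-N^{\lambda,k}_{(s-S_k)^+};A\Bigr)=0 .
\]
By \eqref{series}, the locally bounded function $m(t)=\E(e^{-\lambda X_t};A)$ satisfies $m(t)=m(s)+\Psi(\lambda)\int_s^tm(r)\,dr$. Thus $m(t)=m(s)e^{(t-s)\Psi(\lambda)}$, that is,
\[
\E\bigl(e^{-\lambda X_t}\mid X_r,\ r\le s\bigr)=e^{-\lambda X_s+(t-s)\Psi(\lambda)},\qquad \lambda>0 .
\]

By uniqueness of Laplace transforms, on $\{X_s<\infty\}$ the increment $X_t-X_s$ is independent of the past and has the law $\mu_{t-s}$ of $X_{t-s}-x$. The restrictions of the $\mu_t$ to $\R$ therefore form a convolution semigroup. It tends weakly to $\delta_0$ by right-continuity, so its masses are $e^{-qt}$ for some $q\in[0,\infty)$. Once normalized, it is the semigroup of a real L\'evy process. Killing that process at rate $q$ gives a L\'evy process $\xi$ with the same finite-dimensional distributions as $X-x$, hence the same law.
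\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $Z$ be a CSBP. By Propositions \ref{mart}, \ref{paths} and \ref{change}, there is one function $\Psi$ such that $L(Z)$ solves $\mathcal N(\Psi)$ under every $\PP_x$. By Proposition \ref{glue}, $L(Z)$ under $\PP_x$ has the law of $\xi^x$. The law of the L\'evy process $\xi$ is determined by $\Psi$, so it does not depend on $x$.

It remains to exclude negative jumps. Since $L(Z)\ge0$, for each $x>0$ the process $x+\xi$ almost surely does not make its first entry into $(-\infty,0]$ at a negative value. Almost surely, the same is then true of all the processes $x+\xi_{r+\cdot}-\xi_r$, where $x>0$ and $r\ge0$ are rational and $\xi_r<\infty$. Suppose that $\xi_t-\xi_{t-}<-2x$ for some time $t$ and some rational $x>0$. Choose a rational $r<t$ such that $|\xi_s-\xi_r|<x$ for all $s\in[r,t)$. Then $x+\xi_s-\xi_r$ is positive for $s\in[r,t)$ and negative for $s=t$, a contradiction.
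\end{proof}

\subsection{From a L\'evy process to a CSBP}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\xi$ be spectrally positive with Laplace exponent $\Psi$. Put $Y=\xi^x$, which has paths in $D$ by Proposition \ref{paths}, and let $\PP_x$ be the law of $Z=L^{-1}(Y)$. This law is measurable in $x$, because $Z$ is a measurable function of $(x,\xi)$.

\emph{Markov property.} Let $(\F_s)$ be the filtration of $\xi$. The process $Z=Y\circ\theta$ is adapted to $(\F_{\theta_t})$. On $\{\theta_t<\zeta(Y)\}$, formula \eqref{inverse} gives $Z_{t+\cdot}=L^{-1}(Y_{\theta_t+\cdot})$. By the strong Markov property of $\xi$ at $\theta_t$, this process has conditional law $\PP_{Z_t}$ given $\F_{\theta_t}$. On the complementary event, $Z_{t+\cdot}$ is constant and equal to $0$ or $\infty$, so the same conclusion holds.

\emph{Branching property.} Let $Z^1$ and $Z^2$ be independent, with laws $\PP_x$ and $\PP_y$, where $x,y\in(0,\infty)$. Both solve $\mathcal M(\Psi)$, by Propositions \ref{mart} and \ref{change}. We claim that $V=Z^1+Z^2$ does too. Fix $\lambda>0$, $s\ge0$ and events $A_i\in\sigma(Z^i_r:r\le s)$, and set
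\[
m_i(t)=\E\bigl(e^{-\lambda Z^i_t};A_i\bigr),\qquad n_i(t)=\E\bigl(Z^i_te^{-\lambda Z^i_t};A_i\bigr).
\]
On $[s,\infty)$, the function $m_i$ is absolutely continuous with derivative $\Psi(\lambda)n_i$. So $m_1m_2$ has derivative $\Psi(\lambda)(n_1m_2+m_1n_2)$. By independence, this says that for $t\ge s$,
\[
\E\bigl(e^{-\lambda V_t}-e^{-\lambda V_s};A_1\cap A_2\bigr)
=\Psi(\lambda)\int_s^t\E\bigl(V_re^{-\lambda V_r};A_1\cap A_2\bigr)\,dr .
\]
The events $A_1\cap A_2$ form a $\pi$-system generating the past of $(Z^1,Z^2)$ at time $s$, which proves the claim.

Now $V$ has paths in $D$ and starts at $x+y$. By Propositions \ref{change} and \ref{glue}, $L(V)$ has the law of $\xi^{x+y}$. Hence $V$ has law $\PP_{x+y}$, which gives the branching property.
\end{proof}

Since $L$ is a bijection of $D$, parts (a) and (b) show that it maps one class of laws bijectively onto the other.

\subsection{Proof of Proposition \ref{paths}}\label{sec:paths}
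Let $Z$ be a CSBP and let $Y=\xi^x$ with $\xi$ spectrally positive. By Proposition \ref{mart}, each of the bounded processes $e^{-\lambda Z}$ and $e^{-\lambda Y}$ is a submartingale or a supermartingale, according to the sign of the corresponding $\Psi(\lambda)$. So $Z$ and $Y$ converge in $E$ almost surely.

To see that $Z$ is absorbed, put $w(z)=\int_0^\infty e^{-s-zu_s(1)}\,ds$. Since $0<u_s(1)<\infty$, this is a decreasing homeomorphism from $E$ onto $[0,1]$. By \eqref{u},
\[
e^{-t}w(Z_t)=\E_x\Bigl(\int_t^\infty e^{-s}e^{-Z_s}\,ds\Bigm|\F_t\Bigr),\qquad
e^{-t}\bigl(1-w(Z_t)\bigr)=\E_x\Bigl(\int_t^\infty e^{-s}(1-e^{-Z_s})\,ds\Bigm|\F_t\Bigr).
\]
Both are nonnegative c\`adl\`ag supermartingales. The first gives absorption at $\infty$, and the second gives absorption at $0$.

The process $Y$ can reach $\infty$ only by being killed, and then it stays there. If $\Psi(\lambda)\ge0$ for some $\lambda$, the nonnegative supermartingale $1-e^{-\lambda Y}$ gives absorption at $0$. Otherwise $\E e^{-\lambda\xi_t}\le1$ for all $\lambda$. This forces $\xi\ge0$, so that $Y\ge x$. \qed

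\begin{remark}
In \cite{CLU}, paths are also required to satisfy $f(\infty)\in\{0,\infty\}$. This is automatic unless the processes are constant. Indeed, if $\Psi(\lambda)\ne0$ for some $\lambda$, then Proposition \ref{mart} gives $\E_x\int_0^\infty Z_se^{-\lambda Z_s}\,ds\le1/|\Psi(\lambda)|$. So the common limit of $Z$ and $L(Z)$ is $0$ or $\infty$. If $\Psi\equiv0$, then $\xi\equiv0$.
\end{remark}

\end{document}
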